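\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact amplitudes of cluster numbers in percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of clusters per site $n(p)$ in two-dimensional percolation has a singular term $-|b(p-p_c)|^{8/3}$. The metric factor $b$ depends on the lattice and has so far been known only numerically. Here we find $b$ in closed form for site percolation on the triangular and kagome lattices and for bond percolation on the square, triangular and honeycomb lattices, by matching solvable lattice models to integrable field theory. For the triangular-site system we obtain $b=1.73897547\ldots$, against the series estimate $1.73897548(3)$. We also calculate the slope and curvature of the finite-size scaling function on a torus of any shape. This resolves two coincidences noticed by Mertens, Jensen and Ziff: the slope for the square is $0.499734\ldots$ rather than $1/2$, and the curvatures for the square and the $60^\circ$ rhombus differ by $0.07\%$.
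\end{abstract}

\maketitle

\section{Introduction}

The mean number of clusters per site $n(p)$ plays the role of a free energy in percolation \cite{SE}. In two dimensions its expansion about the threshold is
\begin{equation}
n(p)=A_0+B_0\Delta p+C_0\Delta p^2+\mathcal A\,|\Delta p|^{8/3}+\ldots,
\label{eq:n}
\end{equation}
where $\Delta p=p-p_c$. On a torus of $N=L^2$ sites the last term becomes $f(z)/N$, with $z=bN^{3/8}\Delta p$. The function
\begin{equation}
f(z)=f_0+f_1z+f_2z^2+\ldots
\end{equation}
depends on the shape of the torus but not on the lattice, while the reverse is true of the metric factor $b$.

Mertens, Jensen and Ziff (MJZ) \cite{MJZ} fixed the scale of $z$ by requiring $f(z)\sim-|z|^{8/3}$ at large $|z|$, so that $b=(-\mathcal A)^{3/8}$. Improving greatly on Domb and Pearce \cite{DP}, they measured $\mathcal A$ on five planar systems. They also measured the finite-size amplitudes $A_1=f_0$, $B_1=bf_1$ and $C_1=b^2f_2$, and the ratio $R=A_1C_1/B_1^2$. Two of their observations were left unexplained: $f_1$ appeared to be exactly $1/2$ for the square, and $f_2$ appeared to be the same for the square and the $60^\circ$ rhombus.

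Some of these quantities are known exactly. They include $A_0$ for three bond problems \cite{TL}, $B_0$ for self-matching lattices \cite{SE}, and the excess number $f_0$ \cite{KZ}. The universal product $\mathcal A\xi_0^2$, where $\xi_0$ is the amplitude of the correlation length, was found by Delfino and Cardy \cite{DC} and by Seaton \cite{Seaton}. In that product $b$ cancels. The torus average of the Potts energy operator, which gives the shape dependence of $f_1$, was studied by Javerzat, Picco and Santachiara \cite{JPS} and put in closed form by Roux, Ribault and Jacobsen \cite{RRJ}. We know of no exact value of $b$ for any of the standard lattices, nor of $f_1$ or $f_2$ on a torus.

In this paper we obtain all three. With $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, the metric factors for triangular-site and square-bond percolation are
\begin{align}
b_{\rm TR,s}&=\frac{2^{79/36}\,3^{7/48}}{\pi^{5/4}}\,
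\Gamma(\tfrac13)^{7/4}\gamma(\tfrac58)\gamma(\tfrac34)\,e^{-\zeta'(-1)},
\label{eq:bTR}\\
b_{\rm SQ,b}&=\frac{2^{25/6}\,3^{3/16}}{\pi^{2}}\,\gamma(\tfrac58)\,e^{-3\zeta'(-1)},
\label{eq:bSQ}
\end{align}
where $\zeta'(-1)=-0.1654211437\ldots$. Other lattices follow from (\ref{eq:bbond}). The coefficients $f_1$ and $f_2$ are given in (\ref{eq:f1}) and (\ref{eq:f2})--(\ref{eq:series}).

These lattices are not solvable away from $p_c$. However, the only lattice datum that enters $b$ is the normalization of one operator \emph{at} $p_c$. That number can be read off from a different, solvable, departure from the critical point. This idea was developed for spin chains by Lukyanov, Zamolodchikov and Terras \cite{LZ,Luk,LT}; see also Ref.~\cite{Lash} for height models.

We use the word ``exact'' in the sense customary for solvable models. The derivations assume the Coulomb-gas description of the scaling limit, the published formulas quoted below, and their continuation in the number of Potts states. They are not mathematically rigorous proofs. All measured values are taken from MJZ, and no parameter is fitted to them.

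\section{Scaling theory}

The mean number of clusters is $\partial_Q\ln Z$ at $Q=1$, where $Z=\sum Q^{N_c}v^{N_b}$ is the Potts partition function and $v=p/(1-p)$. We write
\begin{equation}
\sqrt Q=2\cos\mu,\quad \mu=\frac{\pi}{m+1},\quad \rho=1+\frac1m .
\end{equation}
Percolation is the limit $\delta\equiv m-2\to0$, where $dQ/dm=2\pi/(3\sqrt3)$.

The universal factor $\mathcal Z$ of $Z$ is the partition function of a conformal field theory of central charge $1-6/[m(m+1)]$, with the extra weight $\exp(\lambda\int\epsilon\,d^2x)$. The energy operator $\epsilon=\Phi_{2,1}$ has conformal weight $h=(3\rho-2)/4$ and is normalized by $\langle\epsilon(x)\epsilon(0)\rangle=|x|^{-4h}$. Short-distance divergences contribute only to the analytic terms in (\ref{eq:n}), and we remove them by analytic continuation. Since $\mathcal Z=1$ at $Q=1$, we have $f=\partial_Q\mathcal Z$.

Fateev \cite{Fateev,FLZZ} found that the kink mass of this theory is
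\begin{multline}
M=\frac{2^{\frac{m-4}{3m-3}}\sqrt3\,\Gamma(\frac13)\Gamma(\frac{m+1}{3m-3})}{\pi\,\Gamma(\frac{2m}{3m-3})}\\
\times\left[\pi^2\lambda^2\gamma(\tfrac{3m-1}{4m})^2\gamma(\tfrac12-\tfrac1m)\right]^{\frac{m}{3m-3}},
\end{multline}
and that for a system of large area $S$
\begin{equation}
\ln\mathcal Z\simeq\frac{SM^2\sin\frac{\pi(m+1)}{3m-3}}{4\sqrt3\,\sin\frac{2\pi m}{3m-3}} .
\label{eq:bulk}
\end{equation}
As $\delta\to0$, $\gamma(\frac12-\frac1m)\simeq4/\delta$. The coupling that stays finite in percolation is therefore $w=\lambda/\sqrt\delta$, and
\begin{equation}
M=2^{2/3}3^{3/2}\pi^{1/3}\,|\gamma(\tfrac58)w|^{4/3}.
\end{equation}
The $Q$ derivative of (\ref{eq:bulk}) gives the known result $f\simeq-SM^2/(2\sqrt3)$ \cite{DC,Seaton}. Setting this equal to $-|z|^{8/3}$, we find
\begin{equation}
z=c_0S^{3/8}w,\qquad c_0=2^{1/8}3^{15/16}\pi^{1/4}\gamma(\tfrac58).
\label{eq:z}
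\end{equation}
To obtain $b$, it remains to express $w$ in terms of $\Delta p$.

\section{The metric factor $b$ for triangular-site percolation}

Let $\sigma_i=\pm1$ for occupied and vacant sites. At $p=1/2$ the cluster boundaries form the honeycomb loop model at the point $m=2$ of its dense branch, where loops have weight $2\cos\mu$ \cite{Nienhuis}. Along this branch the central charge and the degenerate field $\epsilon$ are those of the previous section, so $w$ has the same meaning. For any $m$ we let $\sigma_i$ change sign across each loop. We will find that $\sigma_i\simeq\mathcal N\epsilon$.

Moving away from $p=1/2$ multiplies the weights by $\prod_i(1+2\Delta p\,\sigma_i)$. The area per site is $\sqrt3/2$, so
\begin{equation}
\lambda=\frac{4}{\sqrt3}\,\mathcal N\,\Delta p .
\label{eq:lamTR}
\end{equation}

To find $\mathcal N$ we use the dilute $A_m$ model in regime $2^+$, solved for odd $m\ge3$ by Warnaar, Pearce, Seaton and Nienhuis \cite{WPSN}. Its crossing parameter is $\omega=\pi(m+2)/[4(m+1)]$. We set the spectral parameter equal to $\omega$ as well. The critical face weights then factorize into two triangles, each with weight $1/(2\cos\omega)$ if a loop passes through it and $1$ otherwise. This is the dense honeycomb model. The heights $k=1,\ldots,m$ sit on the triangular lattice, and $\sigma=(-1)^{k-1}$.

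The model stays solvable at a nonzero elliptic nome $e^{-T}$, which perturbs the critical theory by $\Phi_{1,2}$. We compare $\langle\sigma\rangle$ with $\langle\epsilon\rangle$ in this auxiliary massive phase as $T\to\infty$.

First we need its kink mass $M'$. The logarithm of the partition function per site is \cite{WPSN}
\begin{equation}
2\sum_{l\in\mathbb Z}\frac{\cosh(5\omega-\pi)t\,\cosh\omega t\,\sinh\omega t\,\sinh2\omega t}{l\,\sinh\pi t\,\cosh3\omega t},
\end{equation}
with $t=\pi l/T$. After Poisson summation, the poles at $t=\pm i\pi/(6\omega)$ give the singular term $6\Lambda\tilde q$, where
\begin{equation}
\tilde q=e^{-\pi T/(3\omega)},\qquad
\Lambda=\frac{\sin\frac{\pi m}{3m+6}}{\sin\frac{\pi(2m+2)}{3m+6}} .
\end{equation}
The field theory gives $\Lambda M'^2/(4\sqrt3)$ per unit area \cite{Fateev,FLZZ}, or $\Lambda M'^2/8$ per site. Hence $M'=4\sqrt3\,\tilde q^{1/2}$.

Secondly, we need $\langle\sigma\rangle$. In the phase labeled $r$, the probability of height $k$ is proportional to \cite{WPSN,Hara}
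\begin{equation}
(-1)^k\frac{\vartheta_1(4k\omega)}{\vartheta_4(2k\omega)}\,\chi_{r,k}(e^{-12\pi\omega/T}),
\end{equation}
where the theta functions have nome $e^{-T}$ and $\chi_{r,k}$ is a Virasoro character. The prefactor is proportional to $\sin k\mu$, up to corrections $O(e^{-T})$. A modular transformation gives
\begin{equation}
\chi_{r,k}\propto\sum_{r',k'}\sin\frac{\pi rr'}{m}\,\sin(kk'\mu)\,\chi_{r',k'}(\tilde q),
\end{equation}
summed over $1\le r'<m$ and $1\le k'\le m$ with $r'+k'$ even.

Summing over $k$ with weight $\sin k\mu$ selects $k'=1$, where the identity dominates. Inserting $\sigma$ changes the weight to $\sin km\mu$ and selects $k'=m$. The dominant term is then $r'=m-2$, whose conformal weight is $h$. The corrections are negligible, because $e^{-T}<\tilde q^{3/4}$ and $h\le1/2$. Thus
\begin{equation}
|\langle\sigma\rangle|\simeq2|\cos(\pi r/m)|\,\tilde q^{\,h}.
\label{eq:sigma}
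\end{equation}

Thirdly, the expectation values of Fateev, Lukyanov, Zamolodchikov and Zamolodchikov \cite{FLZZ}, specialized to $\Phi_{2,1}$, can be written
\begin{equation}
|\langle\epsilon\rangle|=2|\cos(\pi r/m)|\,(\Omega M')^{2h}e^{I/2},
\label{eq:eps}
\end{equation}
where
\begin{align}
\Omega&=\frac{2^{1/3}\pi(m+1)\,\Gamma(\frac{2m+2}{3m+6})}{\sqrt3\,\Gamma(\frac13)\,\Gamma(\frac{m}{3m+6})},\\
I&=\int_0^\infty\frac{dt}{t}\left[U(t)-4h\,e^{-2t}\right],
\end{align}
and
\begin{multline}
U=\frac{2\sinh(m+1)t\,\sinh(m+2)t\,\sinh(m+3)t}{\sinh mt\,\sinh(2m+2)t\,\sinh(3m+6)t}\\
\times[\cosh(3m+6)t-\cosh(3m+4)t\\
+\cosh(m+4)t+\cosh mt+1].
\end{multline}
The integral is defined by analytic continuation. With $x=e^{-2t}$, this means that a term $x^n$ in $U$ contributes a factor $1/n$ to $e^I$, for either sign of $n$.

Equations (\ref{eq:sigma}) and (\ref{eq:eps}) have the same dependence on both $\tilde q$ and $r$, as they must if $\sigma\simeq\mathcal N\epsilon$. Their ratio is
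\begin{equation}
\mathcal N=(4\sqrt3\,\Omega)^{-2h}e^{-I/2}.
\label{eq:N}
\end{equation}
This is a property of the critical loop model alone, and we continue it to $m=2$.

At $m=2$ we have $4\sqrt3\,\Omega=2^{8/3}\sqrt3\,\pi^2/\Gamma(\frac13)^3$ and
\begin{equation}
\begin{aligned}
U&=\frac{(1+x^2)(1-x^5)P(x)}{x^2(1+x^3)(1-x^{12})}\\
&=x^{-2}-x^{-1}+1-x+x^2+\sum_{n\ge1}u_nx^n,
\end{aligned}
\label{eq:U}
\end{equation}
with $P=1-x+x^3+x^5+2x^6+x^7+x^9-x^{11}+x^{12}$. The first twelve $u_n$ are
\[
0,\,0,\,0,\,4,\,0,\,2,\,-2,\,-2,\,-4,\,2,\,-2,\,4 .
\]
The difference $u_{n+12}-u_n$ is $4(-1)^n$ when $3$ divides $n$, and $2(-1)^n$ otherwise. Therefore $\mathcal D(s)=\sum u_nn^{-s}$ is
\begin{multline}
\mathcal D(s)=(1+3^{1-s})\left[\tfrac12L_4(s)-\tfrac16(1-2^{2-s})\zeta(s-1)\right]\\
+\left(3\cdot4^{-s}-\tfrac23\,2^{-s}-\tfrac13\right)L_3(s),
\end{multline}
where $L_3$ and $L_4$ are the Dirichlet series of the odd characters modulo 3 and 4. We use the standard values
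\[
\begin{aligned}
L_3(0)&=\tfrac13,& L_3'(0)&=\ln\gamma(\tfrac13)-\tfrac13\ln3,\\
L_4(0)&=\tfrac12,& L_4'(0)&=\ln\gamma(\tfrac14)-\ln2 .
\end{aligned}
\]
The sum in (\ref{eq:U}) then contributes to $e^I$ the factor
\begin{equation}
e^{\mathcal D'(0)}=2^{-32/9}3^{-31/24}\gamma(\tfrac13)^2\gamma(\tfrac14)^2e^{2\zeta'(-1)}.
\end{equation}
For $m\ne2$ the constant term in (\ref{eq:U}) is $x^\delta$, so the five separate terms contribute $1/(4\delta)$. It follows that
\begin{equation}
\frac{\mathcal N}{\sqrt\delta}\to\frac{2^{4/9}\,\Gamma(\frac13)^{7/4}\gamma(\frac34)}{3^{23/48}\,\pi^{3/2}}\,e^{-\zeta'(-1)}.
\end{equation}

The vanishing of $\mathcal N$ reflects the independence of the $\sigma_i$ in percolation, and its rate is just what keeps $w$ finite. Equations (\ref{eq:z}) and (\ref{eq:lamTR}) give $b=c_0(\sqrt3/2)^{3/8}(4/\sqrt3)\,\mathcal N/\sqrt\delta$, which is (\ref{eq:bTR}).

\section{The metric factor $b$ for bond percolation}

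We draw each bond as a diagonal of a rhombus of unit side, with angle $\theta$ at the ends of the bond. The critical weights are \cite{Baxter}
\begin{equation}
\frac{v}{\sqrt Q}=\frac{\sin(\mu\theta/\pi)}{\sin(\mu-\mu\theta/\pi)} .
\label{eq:v}
\end{equation}
The square, triangular and honeycomb lattices have $\theta=\pi/2$, $\pi/3$ and $2\pi/3$.

Changing $\theta$ by a small $\Delta\theta$ in the weight of one bond inserts an operator whose relevant part is $\kappa\,\Delta\theta\,\epsilon$. Star-triangle moves can rearrange the rhombi around this bond without changing long-distance correlations \cite{Baxter}, so $\kappa$ depends at most on the bond's own angle. An anisotropic triangular lattice stays critical under any change with $\Delta\theta_1+\Delta\theta_2+\Delta\theta_3=0$. This forces $\kappa(\theta_1)=\kappa(\theta_2)=\kappa(\theta_3)$, so $\kappa$ does not depend on $\theta$ either.

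We may therefore calculate $\kappa$ on a square lattice with angles $\theta$ and $\pi-\theta$, in the limit $\theta\to0$. Shifting both by $g\theta$ gives $\lambda=\kappa g$, since each rhombus has area $\theta$. The Hamiltonian is
\begin{equation}
H=-\frac{\mu}{\pi\sin\mu}\sum_j[1+(-1)^jg]\,e_j ,
\end{equation}
where, in terms of Pauli matrices \cite{TL},
\begin{multline}
2e_j=\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}-\cos\mu\,(\sigma^z_j\sigma^z_{j+1}-1)\\
+i\sin\mu\,(\sigma^z_j-\sigma^z_{j+1}).
\end{multline}

At $g=0$ this is the XXZ chain with unit velocity. Its Gaussian field theory has exponentials $V_l$, and each pair $V_l(x)V_{l'}(0)$ in a neutral correlation function contributes $|x|^{\rho ll'}$. We need two of Lukyanov's results \cite{Luk,LT}. The staggered part of $\langle\sigma^z_j\sigma^z_0\rangle$ is $(-1)^jA_zj^{-\rho}$, with
\begin{multline}
A_z=\frac8{\pi^2}\left[\frac{\Gamma(\frac m2)}{2\sqrt\pi\,\Gamma(\frac{m+1}2)}\right]^{\rho}\\
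\times\exp\int_0^\infty\frac{dt}t\left[\frac{\sinh(m-1)t}{\sinh mt\cosh t}-\frac{m-1}{m}e^{-2(m+1)t}\right].
\end{multline}
Also, $H$ contains the irrelevant term $u\int(V_2+V_{-2})\,dx$, with
\begin{equation}
\pi|u|=|\gamma(\rho)|K^{2/m},\qquad K=\frac{\Gamma(1+\frac m2)}{2\sqrt\pi\,\Gamma(\frac{m+3}2)} .
\end{equation}

The density of $\sum_j(-1)^je_j$ is a combination $\alpha V_1+\alpha'V_{-1}$. If both coefficients were nonzero, its correlations would decay as $|x|^{-\rho}$. But they are Potts energy correlations, which decay faster, as $|x|^{-4h}$. So we may take $\alpha'=0$.

Spin reversal exchanges $V_1$ and $V_{-1}$. The part of $\sum_j(-1)^je_j$ that is odd under it is $i\sin\mu\sum_j(-1)^j\sigma^z_j$, whose density must be $\frac12\alpha(V_1-V_{-1})$. Comparing two-point functions gives $\alpha^2=2A_z\sin^2\mu$.

The correlation of two $V_1$'s first appears at first order in $u$, through the integral
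\begin{equation}
\int\frac{|x|^{\rho}\,d^2x'}{|x'|^{2\rho}|x-x'|^{2\rho}}=\frac{\pi\gamma(1-\rho)^2\gamma(2\rho-1)}{|x|^{4h}} .
\label{eq:screen}
\end{equation}
It has the required exponent, and its coefficient gives
\begin{equation}
\kappa^2=\frac{2A_zK^{2/m}}{(m+1)^2}\,\frac{\gamma(-1/m)}{\gamma(-2/m)} .
\label{eq:kappa}
\end{equation}
The sign is fixed by the positivity of energy correlations for $Q>1$.

The Ising case $m=3$ is an exact test. There $A_z=2^{5/3}3^{-2/3}\gamma(\frac13)^2/\pi^2$ and $K=3/16$, so $\kappa=1/(2\pi)$. Then $M=2\pi\lambda=g$, which is the free-fermion gap of $H$.

At $m=2$ we have $K=2/(3\pi)$, and the ratio of $\gamma$'s in (\ref{eq:kappa}) is $2\delta$ to leading order. Expanding $\cosh^{-2}t$ in exponentials gives $A_z=2^{7/3}\sqrt3\,\pi^{-7/2}e^{-6\zeta'(-1)}$. Hence
\begin{equation}
\frac{\kappa}{\sqrt\delta}\to\kappa_0=2^{8/3}3^{-5/4}\pi^{-9/4}e^{-3\zeta'(-1)} .
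\end{equation}
The area per bond is $\sin\theta$, so $w=\kappa_0\Delta\theta/\sin\theta$. From (\ref{eq:v}), $d\theta/dp=2\sqrt3\cos^2(\theta/3-\pi/6)$. For a lattice with $n_b$ bonds per site, (\ref{eq:z}) now yields
\begin{equation}
b=2\sqrt3\,c_0\kappa_0\,n_b^{3/8}\,\frac{\cos^2(\theta/3-\pi/6)}{(\sin\theta)^{5/8}} .
\label{eq:bbond}
\end{equation}
The case $\theta=\pi/2$, $n_b=2$ is (\ref{eq:bSQ}). Kagome-site percolation is the covering problem of honeycomb-bond percolation, and is given by $\theta=2\pi/3$, $n_b=1$.

The metric factor also fixes the exponential correlation length, which is $\xi=1/M$ below $p_c$ \cite{DC}. For unit bond length, $\xi^{-1}|\Delta p|^{-4/3}$ tends to $4.18236$ for the triangular-site system and to $5.39844$ for the square-bond system.

\section{The function $f(z)$}

Consider a torus with periods $\ell$ and $\ell\tau$. Let $y={\rm Im}\,\tau$ and $q=e^{2\pi i\tau}$, so that $S=y\ell^2$, and let $\eta(\tau)$ be Dedekind's function. The critical partition function is \cite{DFSZ}
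\begin{equation}
\mathcal Z_0=|\eta|^{-2}\sum D\,q^{s^2/\rho}\,\bar q^{\,\bar s^2/\rho}.
\label{eq:Z0}
\end{equation}
The sum runs over three families:
\begin{itemize}
\item $s=\bar s=(r\rho-1)/2$, with $r\in\mathbb Z$ and $D=1$.
\item $s=\bar s=r\rho/2$, with $r\in\mathbb Z+\frac12$ and $D=(Q-1)/2$.
\item $s,\bar s=(r\rho\mp j)/2$, with integer $j\ge1$ and $rj\in\mathbb Z$.
\end{itemize}
In the last family \cite{JRS},
\begin{multline}
D=\frac2j\sum_{k=1}^je^{2\pi ikr}\cos[2\mu\gcd(j,k)]\\
+(-1)^j(Q-1)\,\mathbf 1_{r\in\mathbb Z+(j+1)/2}.
\end{multline}
We put $a=\rho/4$, so the spin operator has $s=\bar s=\pm a$.

The operator $\epsilon$ shifts $s$ by $\pm2a$, so only the spin family contributes at first order in $\lambda$. Its structure constant is \cite{DF}
\begin{equation}
C^2=\frac{\gamma(\rho/2)^2\gamma(2-2\rho)}{\gamma(1-\rho)}\simeq\frac{\gamma(\frac34)^2}{2\delta}.
\end{equation}
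The trace over this family is \cite{JPS,RRJ}
\begin{equation}
\mathcal Z_0\langle\epsilon\rangle=(Q-1)\,C\,(2\pi/\ell)^{2h}|\eta|^{4h}.
\end{equation}
Thus $f_1z=S\lambda C(2\pi/\ell)^{5/4}|\eta|^{5/2}$, with $\lambda C\to w\gamma(\frac34)/\sqrt2$. The sign is positive because $f(z)-f(-z)$ is a difference of wrapping probabilities that increases with $p$ \cite{MZ}. Using (\ref{eq:z}),
\begin{equation}
f_1=\beta_0\,y^{5/8}|\eta(\tau)|^{5/2},\qquad
\beta_0=\frac{2^{5/8}\pi\,\gamma(\frac34)}{3^{15/16}\,\gamma(\frac58)} .
\label{eq:f1}
\end{equation}
Here $\beta_0=0.966089\ldots$. For the square, $\eta(i)=\Gamma(\frac14)/(2\pi^{3/4})$ and $f_1=0.499734\ldots$.

At second order, each state in (\ref{eq:Z0}) is multiplied by $\frac12\lambda^2S(2\pi/\ell)^{4h-2}J$. Here $J$ is the two-point function of $\epsilon$ in that state, integrated over an infinite cylinder of circumference $2\pi$. We represent the two $\epsilon$'s by $V_1(x_1)V_1(x_2)$ and one screening charge $V_{-2}$, normalized by (\ref{eq:screen}). Translation invariance lets us fix the screening charge at $1$ in the plane and integrate over $x_1$ and $x_2$ instead. For a primary state,
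\begin{align}
J&=\frac{\int W\,d^2x_1\,d^2x_2}{\pi\gamma(1-\rho)^2\gamma(2\rho-1)},\\
W&=|x_1-x_2|^{4a}\prod_{i=1}^2\frac{x_i^{a+s-1}\,\bar x_i^{\,a+\bar s-1}}{|1-x_i|^{8a}} .
\end{align}

Averages with weight $W$ follow by Aomoto's method \cite{Aomoto}. We use $\int\partial_{x_1}[x_1(1-x_1)\phi W]=0$ with $\phi=1$, $1/x_1$, $x_2$ and $1/x_2$, and symmetrize in $x_1,x_2$. This gives
\begin{equation}
\begin{aligned}
\langle x_1^{\pm1}\rangle&=\frac{2a\pm s}{1-a\pm s},\qquad
\Big\langle\frac{x_1}{x_2}\Big\rangle=\frac{7a^2-a-s^2}{(1-a)^2-s^2},\\
\langle x_1x_2\rangle&=\frac{(a+s)(2a+s)}{(1-a+s)(1-2a+s)} .
\end{aligned}
\label{eq:moments}
\end{equation}
For $s=\bar s$, $J$ is a Dotsenko-Fateev integral \cite{DF}. The last average extends its value to integer $s-\bar s$. The result is $J=2\pi C^2\mathcal J$, with
\begin{multline}
\mathcal J(s,\bar s)=\frac1{\gamma(a)\gamma(2a)\gamma(3a)}\\
\times\prod_\pm\frac{\Gamma(a\pm s)\,\Gamma(2a\pm s)}{\Gamma(1-a\pm\bar s)\,\Gamma(1-2a\pm\bar s)} .
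\end{multline}

The sum over descendants replaces the cylinder propagators by torus ones. Integrations by parts in $x_i$ and $\bar x_i$ are independent, so the new factors average separately. Each $q^{s^2/\rho}/\eta$ becomes
\begin{equation}
G_s(q)=\frac{q^{s^2/\rho}}{\eta}\left\langle\frac{\Theta(x_1/x_2)^{2a}}{[\Theta(x_1)\Theta(x_2)]^{4a}}\right\rangle,
\end{equation}
where $\Theta(x)=\prod_{n\ge1}(1-q^nx)(1-q^n/x)/(1-q^n)^2$ is expanded in powers of $q$. From (\ref{eq:moments}),
\begin{equation}
\begin{aligned}
G_s&=q^{s^2/\rho-1/24}\,[1+g_1(s)\,q+\ldots],\\
g_1(s)&=1-\frac{12a(1-2a)(1-3a)}{(1-a)^2-s^2}.
\end{aligned}
\end{equation}
Finally, $\beta_0z=(2\pi)^{5/4}S^{3/8}\lambda C$, and so
\begin{equation}
\begin{aligned}
f_2&=\frac{\beta_0^2}{4\pi}\,y^{1/4}\,\Sigma,\\
\Sigma&=\partial_Q\sum D\,\mathcal J(s,\bar s)\,G_s(q)\,G_{\bar s}(\bar q)\Big|_{Q=1}.
\end{aligned}
\label{eq:f2}
\end{equation}
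Degenerate levels produce poles that cancel between terms. They are handled by shifting $s$ and $\bar s$ by a common small amount.

We now evaluate all terms of scaling dimension less than 2.

(i) The terms with $j=1$ have $D=-1$. The one with $r=0$ cancels the term $r=0$ of the first family. Those with $r=\pm1$ cancel the first descendants of the identity, since $g_1(s)=\mathcal J(s+1,s)/\mathcal J(s,s)$ at $s=2a-\frac12$.

(ii) The identity has $\mathcal J\simeq-16\,\delta\,\gamma(\frac58)^2/\gamma(\frac34)$.

(iii) The spin states give the finite part of $\mathcal J(s,s)|G_s|^2$ at the pole $s=a$. With $\Psi=\gamma'/\gamma$, the primary gives $Y|q|^{5/48}$, where
\begin{equation}
\begin{aligned}
Y&=2\pi y+2\Gamma'(1)+\Psi(\tfrac38)-\Psi(\tfrac34)-\Psi(\tfrac98)\\
&=2\pi y-16+6\ln2+4\sqrt2\ln(1+\sqrt2).
\end{aligned}
\end{equation}
For the first descendants $Y$ is replaced by $g_1Y-g_1'$, with $g_1=25/16$ and $g_1'=27/16$.

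(iv) The energy state has $s=\rho-\frac12$. At $Q=1$ it cancels the term $j=2$, $r=0$, which has $|s|=1$ and $D=Q(Q-3)/2$. Their common value is $\mathcal J=-\frac{2592\sqrt2}{25}\gamma(\frac34)^2$. The $Q$ derivative follows from $dD/dQ=-\frac12$, $ds/dQ=-3\sqrt3/(8\pi)$ and $\partial_s\ln[\mathcal J(s,s)|q|^{2s^2/\rho}]=-\frac{16}5-\frac{16\pi y}3$.

(v) The terms $j=2$, $r=\pm\frac12$ have $D=(Q-1)(Q-2)/2$ and $\mathcal J=-81/5$.

(vi) The terms $s=\bar s=\pm3a$ have $\mathcal J=-\frac{6272}{81}\gamma(\frac58)^4$.

Adding these, we obtain
\begin{equation}
\begin{aligned}
\Sigma={}&-\frac{24\sqrt3\,\gamma(\frac58)^2}{\pi\,\gamma(\frac34)}+Y|q|^{5/48}\\
&+\frac{25Y-27}{16}\,(q+\bar q)|q|^{5/48}\\
&-\frac{2592\sqrt2}{25}\gamma(\tfrac34)^2\Big(2\sqrt3\,y+\frac{6\sqrt3}{5\pi}-\frac12\Big)|q|^{5/4}\\
&+\frac{81}{10}(q+\bar q)|q|^{7/16}-\frac{6272}{81}\gamma(\tfrac58)^4|q|^{77/48}\\
&+O(y|q|^2).
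\end{aligned}
\label{eq:series}
\end{equation}
Any torus can be described with $|q|<0.0044$. We find $\Sigma=-14.662$ for the square, $-15.188$ for the $60^\circ$ rhombus, and $-13.041$ for the rectangle of aspect ratio $\sqrt3$.

Modular invariance, which was not imposed, provides a check. It requires $f_2$ to be stationary at the square and at the rhombus, so that $\partial_y\Sigma=-\Sigma/(4y)$ there. The two sides are $3.663$ and $3.665$ for the square, and $4.382$ and $4.384$ for the rhombus. The omitted terms vary roughly as $e^{-4\pi y}$, so these residuals indicate a truncation error of order $10^{-5}$ in $f_2$. This is far below the difference of $8\times10^{-4}$ between the two shapes.

\section{Comparison with measurements}

\begin{table}[t]
\caption{Metric factor $b$ and amplitude $\mathcal A=-b^{8/3}$, per lattice site, for site (s) and bond (b) percolation. The square-bond series amplitude was given per bond in Ref.~\cite{MJZ} and is doubled here.}
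\label{tab:b}
\begin{tabular}{llll}
\hline\hline
System & Source & $b$ & $-\mathcal A$\\
\hline
TR,s & Eq.~(\ref{eq:bTR}) & 1.73897547 & 4.3730309\\
 & series \cite{MJZ} & 1.73897548(3) & 4.3730310(2)\\
SQ,b & Eq.~(\ref{eq:bSQ}) & 2.222566 & 8.41290\\
 & series \cite{MJZ} & 2.22254(8) & 8.4126(4)\\
TR,b & Eq.~(\ref{eq:bbond}) & 2.74559 & 14.7807\\
HC,b & Eq.~(\ref{eq:bbond}) & 2.11714 & 7.3903\\
Kagome,s & Eq.~(\ref{eq:bbond}) & 1.81851 & 4.9269\\
\hline\hline
\end{tabular}
\end{table}

\begin{table}[t]
\caption{Shape-dependent universal quantities. Rows labeled by a lattice are the measurements of Ref.~\cite{MJZ}; UJ is the union-jack lattice. The theoretical $R$ uses the exact $f_0$ \cite{KZ,MJZ}.}
\label{tab:f}
\begin{tabular}{lllll}
\hline\hline
Shape & & $f_1$ & $-f_2$ & $-R$\\
\hline
square & theory & 0.499734 & 1.0890 & 3.853\\
 & SQ,b & 0.4995(1) & 1.0884(2) & 3.855(2)\\
 & UJ,s & 0.4999(2) & 1.088(1) & 3.8484(5)\\
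 & SQ,s & 0.5002(1) & 1.084(1) & 3.829(4)\\
rhombus & theory & 0.506390 & 1.0882 & 3.727\\
 & TR,s & 0.5064(1) & 1.0883(2) & 3.726(2)\\
$\sqrt3$ rect. & theory & 0.438299 & 1.1112 & 5.477\\
 & HC,s & 0.4393(1) & 1.1024(10) & 5.410(3)\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:b} compares our metric factors with the series results. Both agree within the quoted errors. For the triangular-site system this tests the whole calculation, including the continuation in $m$, to eight significant figures.

The finite-size amplitudes now follow with no numerical input. For the triangular-site system on the rhombus we find $B_1=0.880599$ and $C_1=-3.2907$, where MJZ measured $0.8807(1)$ and $-3.2909(8)$. For the square-bond system, per bond, we find $B_1=0.555346$ and $C_1=-2.6897$, against $0.55504(7)$ and $-2.6882(5)$. The last two differ by less than $0.06\%$, although this is three to four quoted errors. The Monte-Carlo value of $A_1$ for that system misses its known exact value by a similar number of errors.

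Table~\ref{tab:f} gives the universal coefficients. The three self-matching systems agree with the theory to about $0.1\%$ or better. The measured $|R|$ is low by $0.6\%$ for the square-site system and by $1.2\%$ for the honeycomb-site system, well outside the quoted errors.

The three measurements for the square also disagree with each other, so some systematic error is present. A likely source is a quadratic term in the scaling field, $z\propto\Delta p+{\rm const}\times\Delta p^2$. It adds to $n''(p_c)$ a correction of order $L^{-5/4}$ on top of the leading $L^{-1/2}$, and symmetry forbids it on self-matching lattices. We have not tested this explanation against the data.

Our results also give the slope of the matching function $M_L(p)\to f(z)-f(-z)$ of Refs.~\cite{MJZ,MZ}. On the square torus $dM_L/dz\to0.999468$ at $z=0$, rather than $1$. In lattice units, $M_L'(p_c)\simeq1.76120\,L^{3/4}$ for the triangular-site system on the rhombus.

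\section{Conclusions}

We have replaced several of the measured constants of $n(p)$ by exact expressions. The results are:
\begin{itemize}
\item Closed forms for $b$, and hence for the amplitudes of the singularity and of the correlation length, for five lattice systems.
\item The lattice normalizations (\ref{eq:N}) and (\ref{eq:kappa}) of the energy operator, for general $m$.
\item The coefficients $f_1$ and $f_2$, and hence $R$, for a torus of any shape.
\item The finding that $f_1\approx1/2$ for the square, and the near equality of $f_2$ for the square and the rhombus, are both only approximate.
\end{itemize}

The analytic coefficient $C_0$ depends on lattice correlations at all distances and is not determined by this approach. Neither is $b$ for lattices that are unsolved at $p_c$. For those, (\ref{eq:f1}) gives $b=B_1/f_1$ from a measurement at the threshold alone. It would be interesting to apply the same matching to the spin operator, which should give the amplitude of the percolation probability $P_\infty$.

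\end{document}
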